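\documentclass{iopart}
\usepackage{iopams}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\cJ{{\cal J}}
\def\cT{{\cal T}}
\def\lab{\mathrm{lab}}
\def\tE{\tau_{\mathrm{E}}}
\def\TH{T_{\mathrm{H}}}

\begin{document}

\title{The semiclassical continuity equation at finite Ehrenfest time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the continuity equation for open chaotic systems whose Ehrenfest time is not negligible. For a family of quantum baker maps with random bond matrices, we first expand the probability current density exactly in encounter diagrams. Each diagram defines a graph on the symbols of the trajectory. When this graph is a forest, the weight of the diagram depends only on the Heisenberg time, the Ehrenfest time and the opening. This gives a diagrammatic rule for all orders, which includes encounter fringes and periodic orbit encounters. We then prove that the continuity equation holds at every order and in every cell of phase space, for the forests alone and also for each family of the remaining diagrams. The proof allows any Ehrenfest time and tunnel barriers, with or without time reversal symmetry. Current conservation in transport, previously verified at finite Ehrenfest time up to second order, follows to all orders. The forest rule reproduces the known first and second order corrections to the conductance, and without time reversal symmetry it gives no correction at any order.
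\end{abstract}

\section{Introduction} \label{intro}

Probability in quantum mechanics is conserved locally. The density and the current density obey
\beq \label{qce}
\frac{\partial \rho(\mathbf{r},t)}{\partial t}+\nabla\cdot\mathbf{j}(\mathbf{r},t)=0,
\eeq
and for a cavity with an opening, integration over the volume relates the survival probability $\rho(t)$ to the escaping current $J(t)$,
\beq \label{ice}
\frac{\partial\rho(t)}{\partial t}+J(t)=0.
\eeq
Both equations follow from unitarity. A semiclassical expansion, however, keeps only certain pairs of trajectories and replaces their number by an average. Whether the terms that are kept still conserve probability is a test of the completeness of the theory.

For chaotic systems the relevant pairs differ in close self-encounters. They were identified for spectral statistics \cite{sr01,muller05} and for transport \cite{rs02,heusler06}, and their equivalence to random matrix theory has since been established for transport moments \cite{bk13}; see \cite{novaes26} for a recent review. For decay, encounters that contain an end of the trajectory are needed as well \cite{waltner08,gutierrez09}. With these included, Kuipers, Waltner, Guti\'errez and Richter \cite{kwgr09} proved \eref{ice} to all orders, and Kuipers \cite{kuipers09} extended the proof to tunnel barriers.

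Both proofs require the Ehrenfest time $\tE$, which is the typical duration of an encounter, to be negligible compared with the dwell time. Otherwise weak localisation is suppressed \cite{al96,adagideli03,jw06}, and new diagrams appear in which encounters overlap, have fringes or wind around periodic orbits \cite{br06}. These have been treated case by case. Waltner and Kuipers \cite{wk10} reached the second quantum correction to the conductance and checked current conservation there, while higher moments are known at leading order in the inverse channel number \cite{wkr11}. Finding the diagrams of every order, with the continuity equation as the test, was posed as an open problem in \cite{kwgr09}. We know of no earlier treatment at all orders.

In this article we solve the problem for a family of chaotic quantum maps for which the sum over trajectories is exact. We find that overlapping encounters are governed by a single criterion. The encounters identify certain symbols in the code of the trajectory, and a diagram has a simple, system independent weight whenever these identifications contain no cycle. We call such diagrams forests. Our main result is that the local equation \eref{qce}, in its form for maps, holds separately for each order and each number of cycles. In particular the forests conserve probability by themselves, which is the counterpart at finite $\tE$ of the result of \cite{kwgr09}. This is stronger than the unitarity of the map, which only constrains the sum of all diagrams of a given order.

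Our maps are Walsh-quantised baker maps \cite{nz05}, or equivalently quantum graphs of de Bruijn type \cite{tanner00}, whose bonds carry random unitary matrices. The matrices play a role similar to the weak diffraction in \cite{al96}. Partner orbits of the baker map were described through de Bruijn graphs in \cite{go13}, the leading corrections to decay on graphs were found in \cite{puhlmann05}, and averages of words in random unitary matrices are studied in \cite{mp19}.

We introduce the maps and their current density in section~\ref{current}. The diagrams are derived in section~\ref{offdiag}, where we also give the leading corrections to the survival probability. The continuity equation is proved in section~\ref{recursion} and applied to transport in section~\ref{transport}. Section~\ref{conclusions} discusses the scope of the results, and the appendix contains the low order calculations.

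\section{The semiclassical current density} \label{current}

Let $Q$ be even and let $k\geq3$ be odd. A \emph{letter} is a pair $a=(u_a,s_a)$ with $u_a\in\{\pm\frac12,\ldots,\pm\frac{Q-1}{2}\}$ and $s_a\in\{0,\ldots,Q-1\}$, so there are $D=Q^2$ letters. Words $w$ of $k-1$ letters label the \emph{cells} of phase space, and words $x$ of $k$ letters are the \emph{bonds}. A bond leads from the cell given by its first $k-1$ letters to the cell given by its last $k-1$. Each bond carries $n$ states, so that the dimension of the Hilbert space, which is also the Heisenberg time, is
\beq
\TH=N=nD^k.
\eeq
The baker map sends bond $aw$ to bond $wb$, without changing the internal state, with amplitude
\beq \label{sigma}
\sigma(a,b)=\frac1Q\,\rme^{2\pi\rmi[a,b]/Q},\qquad [a,b]=u_as_b-s_au_b.
\eeq
The matrix $\sigma$ is unitary, and we call the resulting operator $B$. After each step a matrix $G_x\in U(n)$ acts on the states of bond $x$.

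Time reversal maps a letter to $\bar a=(-u_a,s_a)$, and a word $x$ to the word $\bar x$ with the conjugate letters in reverse order. We have $\sigma(\bar b,\bar a)=\sigma(a,b)$. As $k$ is odd and $a\neq\bar a$, no bond equals its reverse. In the unitary case the $G_x$ are independent and Haar distributed. In the orthogonal case we impose $G_{\bar x}=G_x^{\mathrm{T}}$ and take them otherwise independent.

A particle crossing cell $w$ stays in the system with probability $R(w_1)$ and escapes with probability $\Gamma(w_1)=1-R(w_1)$. Here $R(a)\in[0,1]$ is any function of $|u_a|$. Ideal leads correspond to $R\in\{0,1\}$, and other values to tunnel barriers. Writing $\langle\cdots\rangle$ for the average over one letter, we set
\beq
q=\langle R\rangle,\qquad \mu=1-q,\qquad q_2=\langle R^2\rangle,
\eeq
and assume $0<q<1$. The open map is $U=GB\hat R^{1/2}$, where $G=\bigoplus_xG_x$ and $\hat R$ multiplies bond $x$ by $R(x_2)$.

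We start from a diagonal density matrix with entries $f(x)/N$. The current density $\cJ(x,T)$ is the ensemble averaged probability on bond $x$ after $T$ steps, and the density in a cell is $\rho(w,T)=\sum_a\cJ(aw,T)$. The continuity equation reads
\beq \label{local}
\fl \rho(w,T)-\rho(w,T-1)+\sum_b\cJ(wb,T)-\sum_a\cJ(aw,T)=-\Gamma(w_1)\rho(w,T-1),
\eeq
or equivalently
\beq \label{kirchhoff}
\sum_b\cJ(wb,T)=R(w_1)\sum_a\cJ(aw,T-1).
\eeq

A trajectory of $T$ steps is a word $\gamma=a_1\ldots a_t$ with $t=T+k$. It visits the bonds $x_i=a_{i+1}\ldots a_{i+k}$ for $0\leq i\leq T$. Its $i$th \emph{passage} through a cell is the subword $a_i\ldots a_{i+k}$, for $1\leq i\leq T$. With $\mathbb{E}$ denoting the ensemble average,
\beq \label{trajsum}
\cJ(x,T)=\frac1N\sum_{\gamma,\gamma'}f(x_0)A_\gamma A_{\gamma'}^*\,\mathbb{E}\Tr\left(G_\gamma G_{\gamma'}^\dagger\right),
\eeq
where both trajectories start on the same bond $x_0$ and end on $x$, and
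\beq
A_\gamma=\prod_{i=1}^{T}\sqrt{R(a_{i+1})}\,\sigma(a_i,a_{i+k}),\qquad G_\gamma=G_{x_{T-1}}\cdots G_{x_1}.
\eeq
The matrix on the final bond has dropped out, so only the \emph{inner} bonds $1,\ldots,T-1$ carry one.

For the integrated quantities we take $f$ to depend only on $|u|$ of the first letter. For a second such function $g$ we define, for $t\geq2$,
\beq \label{psi}
\fl \Psi_t[f,g]=\sum_wg(w_1)\rho(w,t-2)=\sum_xR(x_2)\cdots R(x_{k-1})g(x_k)\cJ(x,t-k).
\eeq
The second form holds for $t\geq k$ and follows by applying \eref{kirchhoff} $k-2$ times. It is the form we expand. It runs over words of $t$ letters, with weight $f$ on the first letter, $g$ on the last and $R$ on all the others. Since $UU^\dagger=R(x_1)$, the survival probability of the uniform state and the current escaping in step $t$ are
\beq
\rho(t)=\Psi_t[R,R],\qquad J(t)=\Psi_t[R,\Gamma].
\eeq

\subsection{Diagonal approximation}

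For $\gamma'=\gamma$ the trace in \eref{trajsum} equals $n$, and each step has probability $|\sigma|^2=1/D$. This is the classical baker map, with Lyapunov exponent $\ln D$, and it gives
\beq \label{diag}
\Psi_t^{\mathrm{diag}}[f,g]=\langle f\rangle q^{t-2}\langle g\rangle,\qquad \rho^{\mathrm{diag}}(t)=q^t.
\eeq
For $t\leq k$ this is exact, again by \eref{kirchhoff}. A state that starts on one bond needs $k$ steps to spread over the whole graph, so the Ehrenfest time is
\beq
\tE=k=\frac{\ln(N/n)}{\ln D}.
\eeq

\section{Off-diagonal contributions} \label{offdiag}

To average \eref{trajsum} we use the Weingarten formula \cite{cs06}. For a Haar unitary matrix of size $n\geq L$,
\beq \label{wg}
\fl \mathbb{E}\prod_{i=1}^LG_{I_iK_i}G^*_{I'_iK'_i}=\sum_{\pi,\tau\in S_L}\mathrm{Wg}(\pi^{-1}\tau)\prod_{i=1}^L\delta_{I_i,I'_{\pi(i)}}\delta_{K_i,K'_{\tau(i)}},
\eeq
while the average vanishes if the numbers of factors $G$ and $G^*$ differ. In the group algebra of $S_L$ one has \cite{mn13,zj10}
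\beq \label{jm}
\sum_\pi\mathrm{Wg}(\pi)\,\pi=\prod_{j=1}^L(n+X_j)^{-1},\qquad X_j=\sum_{i<j}(i\,j),
\eeq
where the Jucys--Murphy elements $X_j$ commute. The weighted sum over $(\pi,\tau)$ is therefore $\sum_\pi(\pi,\pi)$ with one entry multiplied on the right by \eref{jm}. Multiplying $\sum_\pi(\pi,\pi)$ by a transposition gives the same result in either entry. Each factor of \eref{jm} may thus act on the rows or on the columns, as we choose.

We give passage $i$ an entrance \emph{leg} $i^-$ and an exit leg $i^+$, with labels $\lab(i^-)=x_{i-1}$ and $\lab(i^+)=\bar x_i$. Inner bond $i$ has the \emph{tail} $i^+$ and the \emph{head} $(i+1)^-$, and we write $\lambda^*$ for the other leg of the bond containing $\lambda$. Legs of $\gamma'$ carry a prime. Each term of \eref{wg} is a label preserving bijection $\phi$ from the legs of $\gamma$ to those of $\gamma'$, which we complete by sending $1^-$ and $T^+$ to their primed versions.

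We let the factor of \eref{jm} belonging to bond $j$ act on the side of its tail, and expand it as a geometric series. Then
\beq \label{phi}
\phi=\phi_0\,\theta,\qquad \theta=\xi_r\cdots\xi_1.
\eeq
Here $\phi_0$ maps the two legs of each inner bond of $\gamma$ to the two legs of an inner bond of $\gamma'$. Each $\xi_i$ is an \emph{exchange}, that is a transposition of the tail of a bond $j_i$ with a leg of an earlier inner bond, and $j_1\leq\cdots\leq j_r$. In the unitary case all these maps send tails to tails. We call $\Delta=(\phi_0;\xi_1,\ldots,\xi_r)$ a \emph{diagram}. It comes with the factor $(-1)^rn^{-(T-1)-r}$.

Following alternately a passage of $\gamma$, the map $\phi$, a passage of $\gamma'$ and $\phi^{-1}$, we obtain closed loops. A loop containing $l\geq2$ passages of $\gamma$ is an $l$-\emph{encounter}. Read in the direction of the loop, these passages are $\alpha_iw\beta_i$ with a common cell $w$, and those of the partner are $\alpha_{i+1}w\beta_i$, where $i$ is taken modulo $l$. We put
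\beq
e=\sum_{\mathrm{encounters}}(l-1),\qquad m=e+r,
\eeq
and call $m$ the \emph{order} of the diagram. There are $T-e$ loops, and the sum over the internal index gives $n$ for each.

The partner $\gamma'$ is determined by $\gamma$ and $\Delta$. It visits the same bonds as $\gamma$ up to reversal, and has the same first and last bond. Looking at the central letters of the bonds, we see that the two words contain each value of $|u|$ equally often, so they collect the same factors $R$. Altogether
\beq \label{weight}
\fl \cJ(x,T)=\sum_\Delta W_\Delta(x),\qquad W_\Delta(x)=\frac{(-1)^r}{n^mD^t}\sum_{\gamma:\,x_T=x}\chi_\Delta(\gamma)f(x_0)\,\rme^{2\pi\rmi\Phi/Q}\prod_{z=2}^{T+1}R(a_z).
\eeq
The factor $\chi_\Delta$ is 1 if exchanged legs have equal labels and the passages of each encounter share their cell, and 0 otherwise. The action difference is
\beq \label{action}
\Phi=\sum_{\mathrm{encounters}}\;\sum_{i=1}^l[\alpha_i-\alpha_{i+1},\beta_i].
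\eeq
As $X_j$ has $j-1$ terms, the expansion converges absolutely for $n\geq T$ and is then exact.

A diagram is specified by its exchanges and by the way the encounters re-pair the legs of the passages. Indeed, following these connections from $1^-$ recovers $\phi$, and any choice that leaves the partner in one piece is a diagram. Each exchange, and each of the $e$ elementary re-pairings, can be chosen in at most $T^2$ ways. Dropping $\chi_\Delta$ and the phase, the diagrams of order $m$, or any subset of them, therefore contribute at most
\beq \label{bound}
(m+1)\left(T^2/n\right)^m\langle f\rangle q^{t-2}\langle g\rangle
\eeq
in modulus to $\Psi_t[f,g]$, for $f,g\geq0$.

To classify the diagrams we draw a graph on the letter positions $1,\ldots,t$. Each exchange gives $k$ edges, which join the corresponding letters of its two bonds. In each $l$-encounter we connect the passages by $l-1$ \emph{ties} forming a tree. Each tie gives $k+1$ edges, which join the corresponding letters of its two passages. The two edges at the ends of a tie are \emph{outer} edges, and all others are \emph{inner} edges. The condition $\chi_\Delta=1$ says that letters joined by an inner edge are equal, or conjugate if the two stretches are antiparallel.

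This \emph{letter graph} has $km+e$ edges, and its number of independent cycles is
\beq \label{cycles}
c=km+e-t+(\mbox{number of components}).
\eeq
Loops and double edges count as cycles. Neither the components nor $c$ depend on the choice of ties. We distinguish two cases:
\begin{description}
\item[A] the letter graph is a forest ($c=0$),
\item[B] the letter graph contains cycles ($c>0$).
\end{description}
The same distinction is known for systems of interval isometries, where case A corresponds to independent generators \cite{gaboriau97}.

\subsection{Case A: forests}

We evaluate the contribution to $\Psi_t[f,g]$, tying passage $i$ of each encounter to passage $i+1$. Summation by parts brings its term in \eref{action} to the form
\beq \label{su}
\fl \sum_{i=1}^{l-1}\left\{(u_{\alpha_1}-u_{\alpha_{i+1}})(s_{\beta_i}-s_{\beta_{i+1}})-(s_{\alpha_i}-s_{\alpha_{i+1}})(u_{\beta_i}-u_{\beta_l})\right\},
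\eeq
which is the familiar product of stable and unstable separations. Every outer edge appears here once, through the difference of $s$ along it.

On a forest we can take as independent variables one value of $s$ in each tree and the differences of $s$, modulo $Q$, along the edges. The differences vanish on inner edges. On each of the $2e$ outer edges, the sum over the difference gives a factor $Q$ and forces its coefficient in \eref{su} to vanish. Hence all the $u_{\alpha_i}$ of an encounter agree, as do all the $u_{\beta_i}$, and each tree is left with one free letter. There are $t-km-e$ trees, so the powers of $D$ combine to $D^{-t}D^{t-km-e}D^e=D^{-km}$. The forest therefore contributes
\beq \label{forest}
\frac{(-1)^r}{\TH^m}\prod_{\mathrm{trees}}\Big\langle\prod_{z\in\mathrm{tree}}h_z\Big\rangle,
\eeq
where $h_1=f$, $h_t=g$ and $h_z=R$ otherwise. The details of the map have disappeared. For the survival probability with ideal leads, \eref{forest} is simply
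\beq \label{forestideal}
(-1)^r\,\frac{q^{t-e}}{\left(\TH\,q^{\tE}\right)^m}.
\eeq

No assumption was made that the encounters are separated. Two encounters that overlap along one stretch form a larger encounter with fringes, and a stretch that overlaps its own parallel copy winds around a periodic orbit. All such configurations have the weight \eref{forest} as long as no cycle is closed. A forest has fewer than $t$ edges, so only the orders $m<t/\tE$ occur. At any given time the sum over forests is finite.

The ordering of the exchanges can be removed from this rule. In a forest they join the bonds into clusters, with $l-1$ exchanges for $l$ bonds. The clusters are the cycles of $\pi^{-1}\tau$ in \eref{wg}, so they and the relative directions of their bonds are fixed by $\phi$, and $r$ is minimal for this $\phi$. Any diagram with the same $\phi$ and $r$ has the same clusters and the same weight. The number of these diagrams is the modulus of the leading coefficient of the Weingarten function, which is the product over the clusters of the Catalan numbers $C_{l-1}$ \cite{cs06,mn13}. We may thus sum over $\phi$ with these multiplicities. This description is unchanged when the trajectory is read backwards, so at each order the sum over forests satisfies
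\beq \label{mirror}
\Psi_t[f,g]=\Psi_t[g,f].
\eeq

\subsection{Case B: graphs with cycles}

When the letter graph has a cycle, some identification of letters is implied by the others. The reconnection may then be trivial, so that the diagram describes a pair of trajectories which has already been counted. The weight is still given by \eref{weight}, but in general it depends on $D$ and on the phases of the map. We keep all of these diagrams, and will show that they conserve probability among themselves.

\subsection{Results}

We write $\rho_m(t)$ for the sum of all diagrams of order $m$, and put $y=t-2\tE$, taking $y\geq2$. The leading corrections are calculated in \ref{overlap}. In the orthogonal case the diagrams with cycles cancel exactly at first order, leaving
\beq \label{rho1}
\rho_1(t)=\frac{y(y-1)}{2\TH}\,q^{y-2}\,q_2^{\tE}\,(q_2-q^2).
\eeq
For a small ideal opening this becomes $\mu y^2\rme^{-\mu(t-\tE)}/(2\TH)$, which is the result of \cite{waltner08} when the two Ehrenfest times distinguished there coincide. For negligible $\tE$ it agrees with the tunnel barrier result of \cite{kuipers09}.

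In the unitary case $\rho_1=0$, and for ideal leads
\beq \label{rho2}
\rho_2(t)=\frac{\mu^2q^{y-2}}{\TH^2}\left[\frac{y^4}{24}+\frac{\tE y^3}{6}+\frac{\tE^2y^2}{4}+\Or(t^3\ln t)\right].
\eeq
The displayed terms come from forests. The diagrams with cycles only enter the error term, whose constant depends on $D$ and $q$. For negligible $\tE$ and a small opening, the forests give the term $\mu^2t^4\rme^{-\mu t}/(24\TH^2)$ of \cite{waltner08}. The related frequency dependent transmission was treated in \cite{wk10}, with a positive length required between two encounters with a periodic orbit. The forest condition does not impose this, and we have not compared the two results term by term.

These are the true leading corrections in a semiclassical limit. Fix the classical map and an ideal opening, take $n=D^{3k}$, and let $k\to\infty$ with $t/k$ tending to a constant larger than 2. Then $\tE\propto\ln N$. By \eref{bound}, the higher orders sum to $\Or(t^4D^{-6k}q^t)$ in the orthogonal case and to $\Or(t^6D^{-9k}q^t)$ in the unitary case. As $\TH=D^{4k}$, they are exponentially smaller than \eref{rho1} and \eref{rho2} respectively.

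\section{Recursion relations} \label{recursion}

Let $\cJ_{m,c}(x,T)$ be the sum of $W_\Delta(x)$ over the diagrams of order $m$ with $c$ cycles. We now prove our main result, that
\beq \label{main}
\sum_b\cJ_{m,c}(wb,T)=R(w_1)\sum_a\cJ_{m,c}(aw,T-1)
\eeq
for all $m$ and $c$, every cell $w$, every $T\geq1$, any initial density $f(x)$ and both symmetry classes. The algebra behind the proof is the orthogonality relation of the Weingarten function \cite{cm17}. What we need in addition is a form of it that respects the letter graph.

\subsection{Continuity equation}

For $T=1$ there is only the diagonal term, and \eref{main} follows from $\sum_b|\sigma(a,b)|^2=1$. For $T\geq2$ let $\eta=T^-$ be the head of the last inner bond and $\eta^*$ its tail. No exchange involves $\eta$, so $\theta(\eta)=\eta$.

The final letter $b$ enters a weight only through the amplitudes of the last passages of $\gamma$ and $\gamma'$. The sum on the left of \eref{main} therefore gives
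\beq \label{lastletter}
\sum_b\sigma(a_T,b)\,\sigma^*(a'_T,b)=\delta_{a_T,a'_T},
\eeq
which imposes $\lab(\eta')=\lab(\eta)$. We divide the diagrams into three types:
\begin{description}
\item[I] $\phi_0(\eta)=\eta'$, and no exchange involves $\eta^*$,
\item[II] $\phi_0(\eta)=\eta'$, and the last exchange involves $\eta^*$,
\item[III] $\phi_0(\eta)\neq\eta'$.
\end{description}
This covers all diagrams, because exchanges involving $\eta^*$ come last in the ordering.

A diagram of type I is an arbitrary diagram with $T-1$ steps, followed by a passage that takes part in no encounter. Its letter graph gains one isolated vertex, so $m$ and $c$ are unchanged. The extra step gives the factor $R(w_1)$. These diagrams sum to the right hand side of \eref{main}, and it remains to show that the other two types cancel.

Take $\Delta$ of type III and define the legs
\beq
\lambda=\phi_0^{-1}(\eta'),\qquad \nu=\phi^{-1}(\eta')=\theta^{-1}(\lambda).
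\eeq
Exchanges preserve labels, so $\lab(\lambda)=\lab(\nu)=\lab(\eta')$. If $\lambda=\eta^*$, then \eref{lastletter} requires $\bar x_{T-1}=x_{T-1}$, and the diagram contributes nothing. Otherwise $\lambda$ belongs to an earlier bond, and we define a new diagram $\tilde\Delta$ by changing $\phi_0$ and appending one exchange,
\beq \label{move}
\tilde\phi_0=\phi_0\,(\lambda\;\eta)(\lambda^*\,\eta^*),\qquad \xi_{r+1}=(\lambda^*\,\eta^*).
\eeq
It is of type II. Every diagram of type II arises exactly once in this way, since its last exchange identifies $\lambda$ and allows us to undo \eref{move}. The new bijection of legs is
\beq
\tilde\phi=\tilde\phi_0\,\xi_{r+1}\,\theta=\phi_0\,(\lambda\;\eta)\,\theta=\phi\,(\nu\;\eta).
\eeq
In $\Delta$, passage $T$ lies in an encounter next to the passage containing $\nu$. In $\tilde\Delta$ it has been split off, and the rest of that loop has been closed up. Thus $e$ falls by one while $r$ rises by one. The order is unchanged and the sign is reversed.

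Next we compare the sums over words. After using \eref{lastletter}, $\Delta$ imposes $\lab(\eta)=\lab(\nu)$, while the new exchange of $\tilde\Delta$ imposes $\lab(\eta)=\lab(\lambda)$. The other conditions are common to both diagrams, and they imply $\lab(\nu)=\lab(\lambda)$. The same words therefore contribute. For these words $\phi$ and $\tilde\phi$ give the same labels to the partner, so the amplitudes agree, and
\beq \label{cancel}
\sum_bW_\Delta(wb)+\sum_bW_{\tilde\Delta}(wb)=0.
\eeq

Finally we compare the letter graphs. In $\Delta$ we choose the ties so that passage $T$ is tied only to the passage of $\nu$. This tie consists of $k$ edges from the bond of $\eta$ to the bond of $\nu$, and one edge attaching the last letter $a_t$ as a leaf. In $\tilde\Delta$ the last letter is isolated, and the $k$ edges lead to the bond of $\lambda$. The remaining edges are common to both graphs. Among them are those of the exchanges in $\theta$, which connect each letter of the bond of $\nu$ to the corresponding letter of the bond of $\lambda$. The components are therefore the same apart from the last letter. So $\tilde\Delta$ has one edge fewer and one component more than $\Delta$, and by \eref{cycles} it has the same $c$.

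The cancellation \eref{cancel} thus takes place at fixed $m$ and $c$. This proves \eref{main}, and with it the local continuity equation \eref{local} for each family of diagrams.

\subsection{Unitarity}

Inserting \eref{main} into the second form of \eref{psi} gives, for each $m$ and $c$,
\beq \label{endrec}
\Psi_t[f,1]=\Psi_{t-1}[f,R].
\eeq
For $3\leq t\leq k$ the same relation follows from \eref{diag}. Taking $f=R$ and using $1=R+\Gamma$, we obtain the integrated equation
\beq \label{integrated}
\rho_{m,c}(t)-\rho_{m,c}(t-1)+J_{m,c}(t)=0.
\eeq
The proof of \eref{main} also applies to the closed system $R=1$. There $\sum_x\cJ_{m,c}(x,T)$ is independent of $T$, and for $m>0$ it vanishes at $T=0$. Every family of corrections therefore preserves the normalisation, whatever the Ehrenfest time.

\section{Implications for transport} \label{transport}

We now divide the opening into leads, $\Gamma=\sum_i\Gamma_i$, where each $\Gamma_i\geq0$ is a function of $|u|$. We write $\mu_i=\langle\Gamma_i\rangle$, $N_i=N\mu_i$ and $M=N\mu$. The flux which enters through lead $i$ in the first step and leaves through lead $j$ in step $t$ is $\Psi_t[\Gamma_i,\Gamma_j]$, and we denote its sum over the leads by $F(t)=\Psi_t[\Gamma,\Gamma]$.

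For the forests, \eref{mirror} and \eref{endrec} give $\Psi_t[1,g]=\Psi_{t-1}[R,g]$. For the sum of all diagrams of a given order this follows from $UU^\dagger=R(x_1)$, which holds for every $n$. Setting $g=\Gamma$ we find, in both cases and at every order,
\beq \label{second}
J(t)-J(t-1)+F(t)=0.
\eeq
This extends the second continuity equation of \cite{kwgr09} to finite Ehrenfest time.

The energy averaged transmission from lead $i$ to lead $j$, excluding prompt reflection at the barriers, is
\beq
\cT_{ij}=N\sum_{t\geq2}\Psi_t[\Gamma_i,\Gamma_j].
\eeq
At each order this sum converges by \eref{bound}. From \eref{endrec} we have $\Psi_t[\Gamma_i,\Gamma]=\Psi_t[\Gamma_i,1]-\Psi_{t+1}[\Gamma_i,1]$, so the sum over $j$ telescopes to $N\Psi_2[\Gamma_i,1]$. This contains only the diagonal term, and hence
\beq \label{conservation}
\sum_j\cT_{ij}^{(m,c)}=N_i\,\delta_{m,0}\,\delta_{c,0}.
\eeq
Current is conserved for each lead, to all orders and within each family.

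For ideal leads, \eref{conservation} goes a long way towards fixing the forest contribution. Now $\Gamma_iR=0$ and $\Gamma_i\Gamma_j=\delta_{ij}\Gamma_i$. The weight \eref{forest} therefore vanishes if the first or last letter shares a tree with an interior letter. Either both end letters are isolated, which gives a factor $\mu_i\mu_j$, or they form a tree by themselves, which gives $\delta_{ij}\mu_i$. At order $m$ the forests thus give $N(\mu_i\mu_jA_m+\delta_{ij}\mu_iB_m)$, with $A_m$ and $B_m$ independent of the leads and $B_0=0$. Equation \eref{conservation} requires $\mu A_m+B_m=\delta_{m,0}$, so that, order by order,
\beq \label{conductance}
\cT_{ij}^{\mathrm{forests}}=\frac{N_iN_j}{M}+\left(\delta_{ij}N_i-\frac{N_iN_j}{M}\right)\sum_{m\geq1}B_m.
\eeq
The diagrams in $B_m$ describe coherent backscattering, which therefore determines weak localisation at every order.

In the unitary case the first letter can only be joined to the first letter of a later passage, which is an interior letter. So $B_m=0$ for all $m$, and the forests give no correction to the mean conductance at any order or any Ehrenfest time. For $m=2$ this was found in \cite{wk10}.

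In the orthogonal case we obtain in \ref{overlap}
\beq \label{b12}
B_1=\frac{q^{\tE}}{M},\qquad B_2=-\frac{1}{M^2}\left[1-\frac{\mu\left(1-q^{2\tE}\right)}{1+q}\right].
\eeq
The first term is the known exponential suppression \cite{al96,adagideli03,jw06,br06}. For a small opening the second is independent of the Ehrenfest time. It gives $N_1N_2/M^3$ for the transmission and $N_1^2/M^3-N_1/M^2$ for the reflection. These are the results of \cite{wk10}, where they arose for general chaotic cavities from a cancellation between separate encounters, fringes and periodic orbit encounters.

\section{Conclusions} \label{conclusions}

We have derived encounter diagrams of all orders at finite Ehrenfest time for a family of quantum baker maps. The diagrams whose letter graph is a forest have the system independent weight \eref{forest}, however their encounters overlap. We then showed that the continuity equation holds in every cell of phase space, separately for each order and each number of cycles. The mechanism is that an encounter containing the end of the trajectory cancels against a diagram whose graph has one leaf fewer, and removing a leaf cannot create or destroy a cycle. The second continuity equation and current conservation in transport follow to all orders.

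The derivation is exact for these maps, but we have not derived the forest rule for a general chaotic flow. The rule can be stated for any such system, as it contains only $\TH$, $\tE$ and the opening. The evidence that it applies there is its agreement with the low order results of \cite{waltner08,kuipers09,wk10}. We have also shown that the diagrams with cycles are negligible only for the leading correction to the survival probability in each symmetry class. At higher orders they can carry system specific effects of short periodic orbits, although by \eref{main} these cannot affect the conservation of probability among the forests.

Finally, \eref{main} holds for all times, while we have proved convergence of the full expansion only for $T\leq n$. Summing it for longer times, up to and beyond the Heisenberg time, remains open.

\appendix
\section{Overlapping encounters} \label{overlap}

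\subsection{First order}

A single parallel reconnection cuts a closed loop off the partner, so there is no diagram of first order in the unitary case. In the orthogonal case we have an antiparallel tie of two passages $i<j$, or an antiparallel exchange of two bonds. We group the tie with the exchange of bonds $i$ and $j-1$, which exists for $j-i\geq2$. Both join position $z$ to position $i+j+k-z$. The tie does so for $i\leq z\leq i+k$ and the exchange for $i<z\leq i+k$. The tie has the action difference
\beq
\Phi=[a_i-\bar a_{j+k},\,a_{i+k}-\bar a_j].
\eeq

For $j-i>k$ both graphs are forests, and by \eref{forest} the two diagrams give
\beq
\frac{1}{\TH}\left(q_2^{k+1}q^{t-2k-2}-q_2^kq^{t-2k}\right).
\eeq
There are $y(y-1)/2$ such pairs $(i,j)$, which yields \eref{rho1}.

The other pairs contribute nothing. For $j-i=k$ the exchange requires $a_j=\bar a_j$. The tie then vanishes on summing over $s_{a_i}$, whose coefficient $-2u_{a_j}$ in $\Phi$ is odd. For $2\leq j-i<k$ an inner edge of the tie already imposes $a_{i+k}=\bar a_j$. Then $\Phi=0$, the two diagrams have the same constraints, and they cancel. For $j-i=1$ an inner edge requires the central letter of bond $i$ to equal its conjugate.

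\subsection{Second order without time reversal symmetry}

The two reconnections must interlace if the partner is to stay in one piece. We list them by integers
\beq
1\leq i<j\leq i+p<j+p'\leq T.
\eeq
The first reconnection is either a tie of passages $i$ and $i+p$, or an exchange of bonds $i$ and $i+p$. The second is either a tie of passages $j$ and $j+p'$, or an exchange of bonds $j-1$ and $j+p'-1$. Two ties with $j=i+p$ form a 3-encounter. A cluster of three bonds is listed twice, in agreement with $C_2=2$, and a doubly exchanged pair of bonds is listed once. Each diagram of second order thus appears exactly once, in a group of four.

The four letter graphs of a group share the inner edges $(z,z+p)$ for $i<z<i+k$ and $(z,z+p')$ for $j<z<j+k$. They also share the two edges
\beq
\varepsilon=(i+k,\,i+k+p),\qquad \varepsilon'=(j,\,j+p'),
\eeq
which are inner for an exchange and outer for a tie. A tie adds one further edge, which ends in a leaf. All four graphs therefore have the same $c$.

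Removing leaves from the left and from the right, we are left with the interval from $j$ to $i+p+k$ and all the edges of length $p$ or $p'$ that fit inside it. The interval contains $\Lambda=k+1+p+p'-d$ letters, where $d=j+p'-i$. Let $\kappa=\gcd(p,p')$. We use the argument behind the theorem of Fine and Wilf \cite{fw65}. On $p+p'$ consecutive letters, the edges are the steps of the rotation by $p$ modulo $p+p'$. Its cycles are the residue classes modulo $\kappa$, and each extends over $p+p'-\kappa+1$ letters. So our graph is a forest exactly when $\Lambda\leq p+p'-\kappa$, that is when $d>k+\kappa$. There are three possibilities.

For $d>k+\kappa$ and ideal leads, \eref{forestideal} gives for the group
\beq
\frac{q^{t-2k-2}}{\TH^2}\left(1-2q+q^2\right)=\frac{\mu^2q^{y-2}}{\TH^2}.
\eeq

For $d<k+\kappa$, the last $p+p'-\kappa+1$ letters of the interval carry a cycle which contains $\varepsilon$ but does not reach $j$. The shared inner edges then force $a_{i+k}=a_{i+k+p}$. The first tie leaves the amplitude unchanged and imposes the same constraints as the first exchange. The two cancel for either choice of the second reconnection.

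For $d=k+\kappa$ there is a single cycle, which contains $\varepsilon$. The $2k-2$ shared inner edges then form a forest, and \eref{weight} bounds each diagram by $D^2q^{y+2}/\TH^2$. There are at most $t^3$ such groups, so they belong to the error term of \eref{rho2}.

It remains to count the forests. Given $d$, there are $t-k-d$ values of $i$, and $d(d-1)/2$ pairs with $\max(p,p')<d\leq p+p'$. Relaxing the condition $d>k+\kappa$ to $d>k$ adds at most $t\sum_{p,p'\leq t}\gcd(p,p')=\Or(t^3\ln t)$ groups. Since
\beq
\sum_{d=k+1}^{t-k}(t-k-d)\frac{d(d-1)}{2}=\frac{y^4}{24}+\frac{ky^3}{6}+\frac{k^2y^2}{4}+\Or(t^3),
\eeq
we arrive at \eref{rho2}.

\subsection{Coherent backscattering}

The end letters form a tree by themselves exactly when passages $1$ and $T$ form an antiparallel 2-encounter. At first order this is a forest for $y\geq2$, with $y+k-2$ further trees. Summing $q^{y+k-2}/N$ over $y$ gives $B_1$ in \eref{b12}.

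At second order we add one more reconnection, which must be antiparallel and have disjoint stretches. There are $(y-2)(y-3)/2$ such ties among passages $2,\ldots,T-1$, each with weight $q^{y-3}/N^2$. There are $y(y-1)/2$ such exchanges, each with weight $-q^{y-2}/N^2$. Summed over $y\geq2$, they give $(q-1)/(\mu^3N^2)=-1/M^2$.

From this we must remove the graphs with cycles. Each reconnection joins positions by a reflection, and two different reflections generate a translation. A cycle therefore arises only when the reflections coincide and their stretches overlap. This happens for the ties $(i+1,T-i)$ with $y\geq2i+2$, and for the exchanges $(i,T-i)$ with $y\geq2i$, where $1\leq i\leq k$. Removing them adds
\beq
\frac{1}{N^2}\sum_{i=1}^k\frac{q^{2i-2}-q^{2i-1}}{\mu}=\frac{1}{N^2}\,\frac{1-q^{2k}}{1-q^2},
\eeq
which completes $B_2$ in \eref{b12}.

\end{document}
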